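\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Td}{\operatorname{Td}}

\title{On the non-existence of complete contact metric manifolds of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no complete contact metric manifold has sectional curvature bounded above by a negative constant, or even by $-c/(1+r^2)$, where $r$ is the distance from a point. Completeness cannot be dropped in any dimension.
\end{abstract}

\section{Introduction}

A basic problem of contact metric geometry is to decide which curvatures are possible for a metric associated with a contact form. The $3$-torus carries a flat contact metric structure. In dimension at least $5$ there are no flat ones \cite{Blair76}, and constant curvature forces the value $1$ \cite{Olszak}. Blair conjectured that, apart from the flat three-dimensional case, every contact metric manifold has some positive sectional curvature (see \cite{BlairBook,Blair19}).

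\smallskip
The natural test cases are the \emph{$(k,\mu)$--spaces} of Blair, Koufogiorgos and Papantoniou \cite{BKP}, whose curvature satisfies
\begin{equation}\label{kmu}
R(Y,Z)\xi=k\big(\eta(Z)Y-\eta(Y)Z\big)+\mu\big(\eta(Z)hY-\eta(Y)hZ\big).
\end{equation}
The non-Sasakian ones were classified by Boeckx \cite{Boeckx}, and Loiudice and Lotta \cite{LL} completed their description as tangent sphere bundles and tangent hyperquadric bundles of space forms. Among them are closed manifolds on which all planes containing the Reeb field $\xi$ have negative curvature. So the conjecture cannot be proved by looking at these planes alone. It cannot be proved locally either: Krouglov \cite{Krouglov} constructed a contact metric on $\R^3$ which is negatively curved near the origin.

\smallskip
The known global obstructions rely on compactness, on symmetry, or on special properties of the contact structure. Rukimbira \cite{Rukimbira} observed that a theorem of Zeghib \cite{Zeghib} on geodesic foliations excludes negative curvature on \emph{compact} manifolds. Lotta \cite{Lotta} proved the conjecture for simply connected \emph{homogeneous} contact metric manifolds, and the locally symmetric case follows from \cite{BoeckxCho}. In dimension $3$, further cases are treated in \cite{Krouglov,Perrone}. These results do not decide whether a complete metric can have curvature at most $-1$, even on $\R^3$.

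\smallskip
Here we settle this question in all dimensions. We show that \emph{on a complete contact metric manifold the sectional curvature $K$ cannot satisfy}
$$
K\leqslant-\frac{c}{1+r^2},\qquad c>0,
$$
\emph{where $r$ is the distance from a point} (Theorem~\ref{decay}). In particular $\sup K\geqslant 0$. Nothing is assumed about the topology, the volume, the isometry group or a lower curvature bound. If $K$ is nonpositive and bounded, we show that the curvatures of the planes containing $\xi$ already have supremum $0$ (Theorem~\ref{reeb}). On the other hand, incomplete examples with $K<0$ exist in every odd dimension (Theorem~\ref{local}).

\smallskip
The two non-existence results come from a statement about the endpoints of the Reeb orbits on the sphere at infinity $S^{2n}$ of the universal cover (Theorem~\ref{main}). The pairs of endpoints form, locally, a product of two $n$-discs. We propagate this structure and confine all the endpoints to a compact set of dimension $n$. Geodesics ending in such a set cannot fill the manifold.

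Viewing a geodesic foliation as a subsystem of the geodesic flow is the idea of \cite{Zeghib}; in our setting there is no recurrence and no group acting at infinity. We also use monotone quadratic forms in the manner of Lewowicz \cite{Lewowicz}. In dimension $3$ we use the relation between cross ratios and symplectic area (cf. Otal \cite{Otal}), in an argument modelled on Barbot's theorem that contact Anosov flows are $\R$-covered \cite{Barbot}.

\smallskip
We do not prove Blair's conjecture for all complete manifolds with $K\leqslant 0$. Metrics whose curvature degenerates along the Reeb orbits, so that the hypotheses of Theorem~\ref{main} fail, are not covered.

\section{Preliminaries}

\subsection{Contact metric manifolds}\label{sec contact}

All manifolds are smooth and connected, and our conventions are those of \cite{BlairBook}. Let $(M^{2n+1},\varphi,\xi,\eta,g)$, $n\geqslant1$, be a contact metric manifold, so that
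$$
\eta=g(\xi,\cdot),\qquad \varphi^2=-I+\eta\otimes\xi,\qquad d\eta(Y,Z)=g(Y,\varphi Z).
$$
Put $D=\ker\eta$ and $h=\frac12\mathcal L_\xi\varphi$. The operator $h$ is symmetric, anticommutes with $\varphi$ and annihilates $\xi$. For every unit vector $v\in D$ one has (see \cite[Lemma 6.2 and Proposition 7.1]{BlairBook})
\begin{equation}\label{basic}
\nabla\xi=-\varphi-\varphi h,\qquad K(\xi,v)+K(\xi,\varphi v)=2\,(1-|hv|^2).
\end{equation}
In particular, the orbits of the Reeb flow $\psi_t$ are unit speed geodesics. The \emph{reversed structure} $(-\varphi,-\xi,-\eta,g)$ is again a contact metric structure.

We shall use the quadratic form
$$
Q(v):=g(\nabla_v\xi,v)=-g(\varphi hv,v),\qquad v\in TM.
$$
The operator $\varphi h$ is symmetric and $Q(\varphi v)=-Q(v)$. If $K\leqslant0$, then $h$ is invertible on $D$ by \eqref{basic}. Hence in this case \emph{$Q$ is nondegenerate of signature $(n,n)$ on $D$}.

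\smallskip
Let $N^{n+1}$ have constant curvature $c_0\in(-1,0)$. Its tangent sphere bundle satisfies \eqref{kmu} with $k=c_0(2-c_0)$ and $\mu=-2c_0$ \cite{BKP}. The $D$-homothetic deformation with constant $1+c_0$ turns it into a $(k,\mu)$--space with
\begin{equation}\label{k0}
\mu=0,\qquad k=1-\Big(\frac{1-c_0}{1+c_0}\Big)^2<0.
\end{equation}
On this space every plane containing $\xi$ has curvature $k$.

\subsection{The boundary of a Hadamard manifold}

Let $X$ be complete and simply connected, with $K\leqslant0$. Its ideal boundary $\partial X$, with the cone topology, is a sphere of dimension $\dim X-1$. Topological notions refer to this topology unless the Tits metric is mentioned.

Fix $p\in X$, and let $b_z$ be the Busemann function of $z\in\partial X$ with $b_z(p)=0$. It is convex and of class $C^2$ \cite{HIH}, and $b_z(x)$ is continuous in $(z,x)$. The unit vector at $x$ pointing to $z$ is $-\nabla b_z(x)$.

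The \emph{Tits metric} $\Td$ is the length metric associated with the distance $\angle(z,w)=\sup_x\angle_x(z,w)$. We call $z$ \emph{Tits isolated} if $\inf_{w\neq z}\angle(z,w)>0$. Then $\Td(z,w)=\infty$ for all $w\ne z$. On a visibility manifold in the sense of \cite{EO}, every boundary point is Tits isolated. We need three standard facts.

\begin{enumerate}[(H1)]
\item The distance $d(\gamma_1(t),\gamma_2(t))$ between two geodesics is convex in $t$. Two distinct geodesic lines with the same endpoints bound a flat totally geodesic strip \cite[Chapter I]{Ballmann}.

\item If $\Td(z,w)>\pi$, there are neighbourhoods $U,V$ of $z,w$ in $X\cup\partial X$ and a compact set $B\subset X$ such that every geodesic segment, ray or line from $U$ to $V$ meets $B$ \cite[Theorem II.4.11 and Lemma III.3.1]{Ballmann}.

\item Let $\sigma$ be a unit speed ray tending to $w$. If the planes containing $\dot\sigma(s)$ have curvature at most $-\kappa^2$ for $0\leqslant s\leqslant\ell$, then $\nabla^2b_w\geqslant\kappa\tanh(\kappa\ell)$ on $\dot\sigma(0)^\perp$.
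\end{enumerate}
For (H3), note that a bounded normal Jacobi field $J$ along $\sigma$ satisfies
$$
\nabla^2b_w(J(0),J(0))=-g(J'(0),J(0))\geqslant\int_0^\ell\big(|J'|^2+\kappa^2|J|^2\big)\geqslant\kappa\tanh(\kappa\ell)\,|J(0)|^2 .
$$

\section{The endpoints of the Reeb orbits}

This section is devoted to the following result.

\begin{theorem}\label{main}
There is no complete, simply connected contact metric manifold $X^{2n+1}$ with $K\leqslant0$ which has both of the following properties:
\begin{enumerate}[\rm(A)]
\item every Reeb orbit passes through a point at which all planes containing $\xi$ have negative curvature;
\item both endpoints of every Reeb orbit are Tits isolated.
\end{enumerate}
\end{theorem}

Until the end of the section we suppose that such an $X$ exists. Define the continuous maps
$$
e^\pm:X\to\partial X,\qquad e^\pm(x)=\lim_{t\to\pm\infty}\psi_t(x),\qquad e=(e^-,e^+),
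$$
and put
$$
\Orb=e(X)\subset\partial X\times\partial X,\qquad \Lambda=e^-(X)\cup e^+(X).
$$
The set $\Orb$ is connected and misses the diagonal. By (A) and (H1), a Reeb orbit is determined by its endpoints.

\subsection{Local product structure}

Let $E^s_x$ and $E^u_x$ be the subspaces of those $v\in D_x$ for which $d\psi_t(v)$ is bounded for $t\geqslant0$ and for $t\leqslant0$, respectively.

\begin{lemma}\label{bundles}
$E^s$ and $E^u$ are continuous subbundles of $D$ of rank $n$. If all planes containing $\xi_x$ have negative curvature, then $Q$ is negative definite on $E^s_x$ and positive definite on $E^u_x$, and so $D_x=E^s_x\oplus E^u_x$.
\end{lemma}

\begin{proof}
For $v\in D_x$, the field $J(t)=d\psi_t(v)$ is a normal Jacobi field along the orbit, with $J'=\nabla_J\xi$. Therefore
\begin{equation}\label{monotone}
\frac{d}{dt}\frac{|J|^2}{2}=Q(J),\qquad \frac{d}{dt}Q(J)=|J'|^2-g(R(J,\xi)\xi,J)\geqslant0 .
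\end{equation}
It follows that
$$
E^s_x=\{v\in D_x:\ Q(d\psi_t v)\leqslant0\ \text{ for all }t\geqslant0\}.
$$
Since $Q$ has signature $(n,n)$, we get $\dim E^s_x\leqslant n$.

For $T>0$, choose an $n$-dimensional subspace $N_T\subset D_x$ such that $Q\leqslant0$ on $d\psi_T(N_T)$. By \eqref{monotone}, $Q\leqslant 0$ on $d\psi_t(N_T)$ for all $t\leqslant T$. Any limit of the $N_T$ as $T\to\infty$ thus lies in $E^s_x$, and $\dim E^s_x=n$. The displayed description shows that $E^s$ is closed in $D$. Having constant rank, it is continuous.

Under the additional hypothesis, the inequality in \eqref{monotone} is strict at $t=0$ for $v\neq0$. Hence $Q<0$ on $E^s_x\smallsetminus\{0\}$. The statements on $E^u$ follow by reversing the structure.
\end{proof}

\begin{lemma}\label{product}
\begin{enumerate}[\rm(i)]
\item If a sequence in $\Orb$ converges to $(a,w)$, where $a\neq w$ and $a\in\Lambda$, then $(a,w)\in\Orb$.
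\item Every point of $\Orb$ has an open neighbourhood $U^-\times U^+$ in $\partial X\times\partial X$ such that
$$
\Orb\cap(U^-\times U^+)=P^-\times P^+,
$$
where $P^\pm\subset U^\pm$ is homeomorphic to $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (B) and (H2), all but finitely many of the corresponding orbits meet a fixed compact set. We can choose points on them which subconverge to some $y\in X$, and then $e(y)=(a,w)$.

\smallskip
(ii) Let $(a,z)\in\Orb$, and choose a point $x$ as in (A) on the corresponding orbit. Consider the hypersurface
$$
\Sigma=\{\exp_x(u+v):\ u\in E^s_x,\ v\in E^u_x,\ |u|,|v|\leqslant3\rho\},
$$
with coordinates $(u,v)$. On $\Sigma$ put
$$
F^s=(E^s\oplus\R\xi)\cap T\Sigma,\qquad F^u=(E^u\oplus\R\xi)\cap T\Sigma .
$$
By Lemma~\ref{bundles}, the following hold if $\rho$ is small.
\begin{enumerate}[(1)]
\item $\Sigma$ is transverse to $\xi$. In the coordinates $(u,v)$, $F^s$ is the graph of a linear map $E^s_x\to E^u_x$ and $F^u$ is the graph of a linear map $E^u_x\to E^s_x$. These maps have norm at most $1$ and depend continuously on the point.
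\item The geodesic segment $\sigma$ joining two distinct points of $\Sigma$ is nowhere tangent to $\xi$. Moreover $Q(\dot\sigma)>0$ if both points lie in $\{u=0\}$, and $Q(\dot\sigma)<0$ if both lie in $\{v=0\}$.
\end{enumerate}

Let $y\neq y'$ lie in $\{u=0\}$, and let $\sigma:[0,1]\to X$ be the segment joining them. The first variation formula gives
$$
\frac{d}{dt}\Big|_{t=0}\frac12\,d(\psi_ty,\psi_ty')^2=\int_0^1Q(\dot\sigma)\,ds>0 .
$$
By convexity the distance is unbounded as $t\to+\infty$, so $e^+(y)\neq e^+(y')$. Thus $e^+$ embeds the compact disc $\{u=0\}$. Likewise $e^-$ embeds $\{v=0\}$. Hence the sets
$$
P_0^+=e^+\{u=0,\ |v|<2\rho\},\qquad P_0^-=e^-\{v=0,\ |u|<2\rho\}
$$
are homeomorphic to $\R^n$.

If $\alpha$ is a compact $C^1$ arc tangent to $F^s$, the length of $\psi_t\circ\alpha$ is bounded for $t\geqslant0$, by \eqref{monotone}. So $e^+$ is constant along $\alpha$. Let $\Sigma'=\{|u|,|v|<\rho\}$ and $(u_0,v_0)\in\Sigma'$. By (1) and Peano's existence theorem, the segment from $u_0$ to $0$ lifts to such an arc, starting at $(u_0,v_0)$ and ending at a point $(0,v_1)$ with $|v_1|<2\rho$. Therefore $e^+(\Sigma')\subset P^+_0$. In the same way $e^-(\Sigma')\subset P_0^-$.

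By (2), each orbit meets $\Sigma'$ at most once, so $e:\Sigma'\to P_0^-\times P_0^+$ is injective. By invariance of domain, it is a homeomorphism onto an open subset.

Finally, suppose that a sequence in $\Orb$ tends to $(a,z)$. As in (i), the corresponding orbits subconverge to an orbit with endpoints $(a,z)$. This must be the orbit of $x$, so they eventually meet $\Sigma'$. Hence there is an open neighbourhood $U_1^-\times U_1^+$ of $(a,z)$ whose intersection with $\Orb$ lies in $e(\Sigma')$. Choose open discs $P^\pm$ of $P_0^\pm$, contained in $U_1^\pm$, such that $(a,z)\in P^-\times P^+\subset e(\Sigma')$. Open sets $U^\pm\subset U_1^\pm$ with $U^\pm\cap P_0^\pm=P^\pm$ have the required property.
\end{proof}

We call a set $P^-\times P^+$ obtained from this construction a \emph{box}. For $a\in e^-(X)$ put
$$
\Orb_a=\{w\in\partial X:\ (a,w)\in\Orb\}.
$$
By Lemma~\ref{product}, $\Orb_a$ is a topological $n$-manifold, closed in $\partial X\smallsetminus\{a\}$. For $(a,z)\in\Orb$, let $L(a,z)$ be the component of $\Orb_a$ containing $z$. Its closure in $\partial X$ satisfies
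\begin{equation}\label{closure}
\overline{L(a,z)}\subset L(a,z)\cup\{a\}\subset\Lambda .
\end{equation}

The product structure can be continued for as long as one stays away from the diagonal.

\begin{lemma}\label{transport}
Let $C\subset\partial X$ be a compact arc with $C\times\{z\}\subset\Orb$, and let $a\in C$. If $W$ is the component of $\Orb_a\smallsetminus C$ containing $z$, then $C\times W\subset\Orb$. Consequently $W$ does not depend on the choice of $a\in C$.
\end{lemma}

\begin{proof}
Let $W'=\{w\in W:\ C\times\{w\}\subset\Orb\}$. This set contains $z$. It is closed in $W$ by Lemma~\ref{product}(i), since $C\subset\Lambda$ and $W\cap C=\emptyset$.

Let $w\in W'$. Cover $C\times\{w\}$ by finitely many sets $U_i^-\times U_i^+$ as in Lemma~\ref{product}(ii), each meeting $C\times\{w\}$, and put $V=\bigcap_iU_i^+$. If $c\in C\cap U_i^-$, then $(c,w)\in\Orb$ forces $c\in P_i^-$, so $\Orb_c\cap V=P_i^+\cap V$. Thus $c\mapsto\Orb_c\cap V$ is locally constant on $C$, and hence constant. This gives $W\cap V\subset W'$. So $W'$ is open in $W$, and $W'=W$.

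In particular, for each $c\in C$ the set $W$ lies in the component of $\Orb_c\smallsetminus C$ containing $z$. Exchanging $a$ and $c$ gives equality.
\end{proof}

\subsection{Cross ratios in dimension three}

When $n\geqslant2$, the arc $C$ in Lemma~\ref{transport} is too small to obstruct the continuation. When $n=1$, we need to know where $W$ runs into $C$.

For $(a,w)=e(x)$ one has $\xi_x=\nabla b_a(x)=-\nabla b_w(x)$. So $x$ minimizes the convex function $b_a+b_w$, and we may define
$$
\beta(a,w):=-(b_a+b_w)(x)=-\min_X\,(b_a+b_w).
$$
The function $\beta$ is continuous on $\Orb$, because $e$ has a continuous inverse on each box. Moreover
\begin{equation}\label{blowup}
\beta(a_j,w_j)\to+\infty\qquad\text{if }(a_j,w_j)\in\Orb\text{ tends to a point }(\zeta,\zeta).
\end{equation}
Indeed, if $y$ is the point at distance $T$ from $p$ on the ray to $\zeta$, then $\beta(a_j,w_j)\geqslant-(b_{a_j}+b_{w_j})(y)$, and the right-hand side tends to $2T$.

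\begin{lemma}\label{ends}
Let $n=1$, and let $C$ and $W$ be as in Lemma~\ref{transport}. If $W$ is not compact, then it is an open arc whose two ends converge to the two endpoints of $C$, one to each.
\end{lemma}

\begin{proof}
$W$ is a connected noncompact $1$-manifold, closed in $\partial X\smallsetminus C$. Choose homeomorphisms $c:[0,1]\to C$ and $w:\R\to W$. All accumulation points of $w(t)$ as $t\to\pm\infty$ lie in $C$. Write $\beta(s,t)=\beta(c(s),w(t))$. For a rectangle $\mathcal R=[s_0,s_1]\times[t_0,t_1]$ with $s_0<s_1$ and $t_0<t_1$, put
$$
\Delta(\mathcal R)=\beta(s_1,t_1)-\beta(s_0,t_1)-\beta(s_1,t_0)+\beta(s_0,t_0).
$$

Suppose first that the image of $\mathcal R$ lies in a box. It then corresponds under $e$ to a closed topological disc $\Omega$ in the surface $\Sigma'$ of the proof of Lemma~\ref{product}. The level sets of $e^+$ in $\Sigma'$ are topological curves. Through each of their points they contain a regular $C^1$ arc tangent to $F^s$, so they are $C^1$ curves. The same holds for $e^-$. Hence $\partial\Omega$ consists of four $C^1$ arcs.

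At the points of the side where $e^+=w(t_i)$ we have $\eta=-db_{w(t_i)}$. At the points of the side where $e^-=c(s_i)$ we have $\eta=db_{c(s_i)}$. Adding the four contributions gives
$$
\int_{\partial\Omega}\eta=\pm\Delta(\mathcal R).
$$
Since $\Sigma'$ is transverse to $\xi$, $d\eta$ is an area form on it. By Stokes' theorem, $\Delta(\mathcal R)\neq0$.

In a compact part $[0,1]\times[-T,T]$, all sufficiently small rectangles are mapped into boxes, and they form a connected family. By continuity, $\Delta$ has a constant sign on them. As $\Delta$ is additive under subdivision, it has that sign on all rectangles. Reversing the parameter $t$ if necessary, we assume $\Delta>0$.

Suppose that $t_j\to+\infty$ and $w(t_j)\to c(s)$ with $s<1$. For large $j$,
$$
\beta(1,t_j)-\beta(s,t_j)>\beta(1,0)-\beta(s,0).
$$
By Lemma~\ref{product}(i) we have $(c(1),c(s))\in\Orb$, so $\beta(1,t_j)$ converges. But $\beta(s,t_j)\to+\infty$ by \eqref{blowup}, a contradiction. Hence $w(t)\to c(1)$ as $t\to+\infty$.

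Similarly, suppose that $t_j\to-\infty$ and $w(t_j)\to c(s)$ with $s>0$. Then
$$
\beta(s,0)-\beta(0,0)>\beta(s,t_j)-\beta(0,t_j)\longrightarrow+\infty,
$$
which is absurd. Hence $w(t)\to c(0)$ as $t\to-\infty$.
\end{proof}

\subsection{The set of all endpoints}

\begin{lemma}\label{constant}
The set $\overline{L(a,z)}$ is the same for all $(a,z)\in\Orb$.
\end{lemma}

\begin{proof}
Since $\Orb$ is connected, it suffices to compare two points $(a,z)$ and $(a',z')$ of one box $P^-\times P^+$. As $P^+$ is connected, $L(a',z')=L(a',z)$. So we may assume that $z'=z$ and $a'\neq a$. Let $C\subset P^-$ be an arc from $a$ to $a'$, let $W$ be as in Lemma~\ref{transport}, and write $L=L(a,z)$. By Lemma~\ref{transport},
$$
W\subset L\cap L(a',z).
$$

\emph{Suppose $n\geqslant2$.} The set $F=L\cap C$ is closed in $L$, and $F\cup\{a\}$ is a compact subset of the arc $C$ by \eqref{closure}. Compact subsets of an arc have no \v Cech cohomology in positive degrees. Alexander duality in the manifold $L$ \cite[Theorem 6.9.10]{Spanier} therefore gives
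$$
H_1(L,L\smallsetminus F;\mathbb Z_2)\cong\check H^{n-1}_c(F;\mathbb Z_2)\cong\check H^{n-1}(F\cup\{a\},\{a\};\mathbb Z_2)=0 .
$$
So $L\smallsetminus F$ is connected, that is, $W=L\smallsetminus F$. Being a subset of an arc, $F$ contains no $n$-disc, so $W$ is dense in $L$. Hence $\overline{L}\subset\overline{L(a',z)}$. Exchanging $a$ and $a'$ gives equality.

\smallskip
\emph{Suppose $n=1$.} If $W$ is compact, it is open and closed in both $\Orb_a$ and $\Orb_{a'}$, so $L=W=L(a',z)$.

Otherwise $\Gamma=W\cup C$ is a simple closed curve, by Lemma~\ref{ends}. For $c\in C\smallsetminus\{a\}$, let $C_c\subset C$ be the subarc from $a$ to $c$, and let $W_c$ be the component of $\Orb_a\smallsetminus C_c$ containing $z$. Then $W\subset W_c\subset L$. The set $W_c$ is not compact, because $a\in\overline W$ and $a\notin W_c$. Lemma~\ref{ends} gives $c\in\overline{W_c}$, and so $c\in L$ by \eqref{closure}.

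Thus the $1$-manifold $\Gamma\smallsetminus\{a\}$ is contained in $L$. It is closed in $L$, and it is open in $L$ by invariance of domain. Hence it equals $L$, and $\overline L=\Gamma$. Exchanging $a$ and $a'$, we also get $\overline{L(a',z)}=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda^+$ be the compact set given by Lemma~\ref{constant}. It contains $e^+(X)$, because $z\in L(a,z)$. By \eqref{closure}, it is contained in $\Lambda$, and it consists of a topological $n$-manifold and at most one more point. The reversed structure also satisfies (A) and (B). It gives a compact set $\Lambda^-$ of the same kind, with $e^-(X)\subset\Lambda^-\subset\Lambda$.

Therefore $\Lambda=\Lambda^+\cup\Lambda^-$ is compact, and it is a countable union of compact $n$-discs and points. Each of these is nowhere dense in $\partial X\cong S^{2n}$. By Baire's theorem there is a point $\zeta\in\partial X\smallsetminus\Lambda$.

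Choose $x_j\in X$ with $x_j\to\zeta$. Passing to a subsequence, $e^\pm(x_j)\to w^\pm\in\Lambda$. Both points $w^\pm$ are Tits isolated and different from $\zeta$. By (H2), there is a compact set $B\subset X$ such that, for large $j$, both the forward and the backward half-orbit of $x_j$ meet $B$. So $x_j$ lies on a geodesic segment with both ends in $B$. This is impossible, since $x_j\to\zeta$.
\end{proof}

\section{Contact metric structures of negative curvature}

We now turn to the results announced in the Introduction. Condition (B) will be checked with the following criterion, a variant of the classical one in \cite{EO}.

\begin{lemma}\label{isolated}
Let $\gamma$ be a unit speed ray in a Hadamard manifold, with endpoint $z$. Let $\varepsilon\in(0,\pi/2]$, and let $m\geqslant0$ be a continuous function with $\int_0^\infty m=\infty$. Suppose that
$$
\nabla^2b_w\geqslant m(t)\quad\text{on }\ \nabla b_w(\gamma(t))^\perp\qquad\text{whenever }\ \angle_{\gamma(t)}(z,w)<\varepsilon .
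$$
Then $z$ is Tits isolated.
\end{lemma}

\begin{proof}
Suppose that $w\neq z$ and $\angle(z,w)<\varepsilon$. Put $\theta(t)=\angle_{\gamma(t)}(z,w)\in(0,\varepsilon)$. Since $(b_w\circ\gamma)'=-\cos\theta$, we have
$$
(-\cos\theta)'=\nabla^2b_w(\dot\gamma,\dot\gamma)\geqslant m\sin^2\theta .
$$
So $\theta$ is nondecreasing, and $(-\cos\theta)'\geqslant m\sin^2\theta(0)$. This makes $\cos\theta$ unbounded, a contradiction.
\end{proof}

\begin{theorem}\label{decay}
Let $M$ be a complete contact metric manifold, and let $r$ be the distance from a point of $M$. There is no $c>0$ such that all sectional curvatures satisfy
$$
K\leqslant-\frac{c}{1+r^2}.
$$
In particular, the sectional curvature of $M$ is not bounded above by a negative constant.
\end{theorem}

\begin{proof}
Suppose that such a $c$ exists, and lift the structure to the universal cover $X$. The covering map does not increase distances. So the same inequality holds on $X$, with $r$ the distance from a lift of the base point. Condition (A) is then clear.

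Let $\gamma$ be any unit speed ray in $X$, and put $\ell(t)=1+r(\gamma(0))+t$. On the ball of radius $\ell(t)$ about $\gamma(t)$ we have $1+r^2\leqslant5\,\ell(t)^2$. Hence $K\leqslant-\kappa_0^2/\ell(t)^2$ there, where $\kappa_0=\sqrt{c/5}$. By (H3), Lemma~\ref{isolated} applies with $\varepsilon=\pi/2$ and
$$
m(t)=\frac{\kappa_0\tanh\kappa_0}{\ell(t)}.
$$
So (B) holds as well, contradicting Theorem~\ref{main}.
\end{proof}

When the curvature is bounded, it is enough to look at the planes containing the Reeb field.

\begin{theorem}\label{reeb}
Let $M$ be a complete contact metric manifold whose sectional curvature is nonpositive and bounded. Then
$$
\sup\{K(\xi,v):\ v\in D,\ |v|=1\}=0 .
$$
\end{theorem}

\begin{proof}
Suppose that $K(\xi,v)\leqslant-2\kappa^2<0$ for all unit vectors $v\in D$, and pass to the universal cover. Condition (A) holds.

The curvature tensor is bounded. So there is $\delta\in(0,1)$ such that every plane containing a unit vector $u$ with $|u-\xi|\leqslant\delta$ has curvature at most $-\kappa^2$. By \eqref{basic}, the operator norm of $\nabla\xi$ is bounded by a constant $\nu$. Along a unit speed geodesic $\sigma$ we have $\nabla_{\dot\sigma}(\xi-\dot\sigma)=\nabla_{\dot\sigma-\xi}\,\xi$, and therefore
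$$
|\xi-\dot\sigma|(s)\leqslant \exp(\nu)\,|\xi-\dot\sigma|(0),\qquad 0\leqslant s\leqslant1 .
$$
Thus, if $\dot\sigma(0)$ makes an angle less than $\varepsilon=\delta\exp(-\nu)$ with $\xi$, all planes containing $\dot\sigma(s)$, $0\leqslant s\leqslant1$, have curvature at most $-\kappa^2$.

By (H3), Lemma~\ref{isolated} applies to every forward half-orbit, with $m=\kappa\tanh\kappa$. Reversing the structure takes care of the backward half-orbits. So (B) holds, contradicting Theorem~\ref{main}.
\end{proof}

The $(k,0)$--spaces \eqref{k0} over a closed base show that the hypothesis $K\leqslant 0$ cannot be removed from Theorem~\ref{reeb}. A perturbation of the same spaces shows that completeness is needed in both theorems. For $n=1$ the next result is due to Krouglov \cite{Krouglov}.

\begin{theorem}\label{local}
For every $n\geqslant1$, an open ball of dimension $2n+1$ carries an incomplete contact metric structure whose sectional curvature lies between two negative constants.
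\end{theorem}

\begin{proof}
Let $(\varphi,\xi,\eta,g)$ be a $(k,0)$--structure with $k<0$, as in \eqref{k0}, and fix a point $q$. Choose a section $Z$ of $D$ such that $Z_q=0$ and $(\nabla Z)_q$ is the orthogonal projection $Y\mapsto Y_D$ onto $D_q$. The operator
$$
SY=g(\varphi Z,Y)\,\varphi Z-g(Z,Y)\,Z
$$
is symmetric, annihilates $\xi$ and anticommutes with $\varphi$. Consequently, for each $s\in\R$,
$$
g_s=g(\exp(sS)\,\cdot\,,\cdot),\qquad\varphi_s=\varphi\exp(sS)
$$
define a contact metric structure with contact form $\eta$.

In normal coordinates $x$ at $q$ we have $g_s=g+sT+O(|x|^3)$, where
$$
T_x(Y,Y)=g_q(\varphi x,Y)^2-g_q(x_D,Y)^2 .
$$
For orthonormal $Y_1,Y_2$ at $q$, the sectional curvatures are therefore related by
\begin{align*}
K_s(Y_1,Y_2)-K_0(Y_1,Y_2)
&=-\frac s2\Big(\partial_{Y_1}^2T(Y_2,Y_2)+\partial_{Y_2}^2T(Y_1,Y_1)-2\,\partial_{Y_1}\partial_{Y_2}T(Y_1,Y_2)\Big)\\
&=-s\Big(|(Y_1)_D\wedge(Y_2)_D|^2+3\,g(\varphi Y_1,Y_2)^2\Big).
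\end{align*}
The last bracket vanishes only on the planes containing $\xi$, and on those $K_0=k<0$. By compactness of the Grassmannian, for large $s$ all sectional curvatures of $g_s$ at $q$ are negative. It remains to restrict to a small ball about $q$.
\end{proof}

Finally, conditions (A) and (B) hold on every negatively curved visibility manifold. Theorem~\ref{main} thus gives the following statement about the metric alone.

\begin{corollary}
Let $(M,g)$ be a complete Riemannian manifold with $K<0$ whose universal cover is a visibility manifold, for instance a complete manifold with $K\leqslant-1$. Then no constant multiple of $g$ is associated with a contact form on $M$.
\end{corollary}

\end{document}
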